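\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\setlist[enumerate,1]{label=\arabic*)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\coWP}{coWP}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
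\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\defit}[1]{\emph{#1}}

\begin{document}

\title{Supports of weighted automata over fields: Real weights define more languages than rational weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The \emph{support} of a weighted automaton is the set of words with nonzero output.
  We give an automaton with real weights, two states, and two letters whose support is not the support of any automaton with rational weights.
  It is not even the cut-point language of such an automaton.
  More generally, we determine all inclusions between the classes of supports over different fields.
  The proof adapts the linear hull method of Bell and Smertnig to show that every group in the syntactic monoid of a support is linear over the field of weights.
  In particular, a finitely generated group is linear over a field if and only if the complement of its word problem is a support over that field.
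  Our results answer a question from the 1978 monograph of Salomaa and Soittola.
\end{abstract}

\section{Introduction}

An automaton with weights in a field $K$ (a $K$-automaton) defines a language, its \defit{support}, consisting of the words on which the output is nonzero.
We call such a language a \defit{$K$-support}.
Over a finite field the supports are the regular languages.
In general, cancellation between paths produces further languages, such as the set of words in which two given letters occur a different number of times.

It is natural to ask how much the class of supports depends on the field.
The basic case is the following.
\begin{itemize}
\item Is there an $\bR$-support that is not a $\bQ$-support?
\end{itemize}
The question goes back to Salomaa and Soittola \cite{salomaa-soittola78} and is repeated by Berstel and Reutenauer \cite{berstel-reutenauer11}.
To our knowledge it has remained open.
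The $\bR$-supports also appear as the \defit{exclusive stochastic languages}, and they are precisely the languages of nondeterministic quantum finite automata \cite{yakaryilmaz-say10}.

If a word is accepted when its output is \emph{positive}, the analogous question is settled by counting, since real weights then give uncountably many languages \cite{rabin63}.
This does not work for supports, of which there are only countably many over each alphabet (Remark~\ref{r:countable}).
Over a one-letter alphabet, every support in characteristic zero is regular by the Skolem--Mahler--Lech theorem, while in positive characteristic there are nonregular ones \cite{lech53,derksen07,chapuy-klimann11}.
So the characteristic is known to matter, but unary languages cannot distinguish two fields of characteristic zero.

We show that the answer is yes, already for two states and two letters (Theorem~\ref{t:example}).
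The separating language stays out of reach of rational weights even if one accepts by positivity.
We then solve the problem for every pair of fields (Theorem~\ref{t:fields}).
Apart from the algebraic extensions of finite fields, two fields have the same supports if and only if they have the same characteristic and the same transcendence degree, where all infinite degrees count as equal.

The obstruction comes from groups.
Every subgroup of the syntactic monoid of a $K$-support has a faithful matrix representation over $K$ (Theorem~\ref{t:syntactic}).
This gives a language-theoretic description of the finitely generated linear groups over $K$ (Corollary~\ref{c:groups}), in the tradition of the theorems of Anisimov on finite groups \cite{anisimov71} and of Muller and Schupp on virtually free groups \cite{muller-schupp83}.
Turning a representation into an automaton is easy and well known, see for instance \cite{brodsky-pippenger02}.
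Our contribution is the opposite direction.

The method is taken from the computation of the \defit{linear hull} by Bell and Smertnig \cite{bell-smertnig23}, which builds on \cite{derksen-jeandel-koiran05,hrushovski-ouaknine-pouly-worrell18}.
They replace a matrix semigroup by a union of vector spaces.
Invertible matrices permute these spaces, the space through the identity is an algebra, and factoring out its units leaves a linear group.
Non-invertible matrices are treated by restricting suitable elements to their images.
In \cite{bell-smertnig23} the spaces are irreducible components, and the quotient is finite.
We apply the same steps to the spans of syntactic classes.
There may be infinitely many of these, and the quotient turns out to be the syntactic group itself.
A related recent work is \cite{guttenberg-lhote-shirmohammadi-worrell26}, which proves finiteness criteria for quotients of rational matrix semigroups, including quotients by Zariski-closed congruences.

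Acceptance by positivity needs an additional convexity argument (Lemma~\ref{l:cones}), and there we obtain linearity only modulo a torsion subgroup.
In the last section we observe that the linear hull also answers a second question on supports from \cite{berstel-reutenauer11}: two disjoint supports can always be separated by a regular language.

\textbf{Notation.}
Alphabets are finite and fields are commutative.
We write $\td(K) \in \bZ_{\ge 0} \cup \{\infty\}$ for the transcendence degree of $K$ over its prime field, without distinguishing infinite cardinals.
The algebra of $d \times d$-matrices is $M_d(K)$, with identity $I$.
Matrices act on row vectors, and images and kernels refer to this action.
A group is \defit{$K$-linear} if it embeds in $\GL_n(K)$ for some $n$.
The set $\{1,\ldots,n\}$ is denoted by $[1,n]$.

\section{Main results: Supports over different fields} \label{sec:main}

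Here we state the results and deduce Theorems~\ref{t:example} and~\ref{t:fields} from three statements about groups, namely Theorems~\ref{t:syntactic} and~\ref{t:threshold} and Proposition~\ref{p:affine}.
These are proved in Sections~\ref{sec:affine}--\ref{sec:semigroup}.

A \defit{$K$-automaton} $\cA=(u,\mu,v)$ with $d$ states over the alphabet $\Sigma$ is given by $u \in K^{1 \times d}$, a monoid homomorphism $\mu\colon \Sigma^* \to M_d(K)$, and $v \in K^{d \times 1}$.
Its output on a word $w$ is $\cA(w) \coloneqq u\mu(w)v$, and
\[
  \supp \cA \coloneqq \{\, w \in \Sigma^* : \cA(w) \ne 0 \,\}.
\]
Direct sums and tensor products of automata show that the output functions are closed under linear combinations and pointwise products.

For a subfield $K \subseteq \bR$, a language is \defit{$K$-stochastic} if it equals $\{\, w : \cA(w) > 0 \,\}$ for a $K$-automaton $\cA$.
This covers every language accepted by a probabilistic automaton whose probabilities and cut-point lie in $K$; for $K=\bR$ it is the usual class of stochastic languages \cite{turakainen69}.
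Squaring the output shows that every $K$-support is $K$-stochastic.

\begin{theorem} \label{t:example}
  Let $t \in \bR$ be transcendental, and let $\cA$ be the $\bR$-automaton over $\{a,b\}$ with $u=(1,3)$, $v=(3,-1)^{\mathsf T}$, and
  \[
    \mu(a)=\begin{pmatrix} t & 0 \\ 0 & 1 \end{pmatrix}, \qquad
    \mu(b)=\begin{pmatrix} -t^{-1} & 0 \\ 1 & 1 \end{pmatrix}.
  \]
  Let $K$ be an algebraic extension of $\bQ$.
  Then $\supp\cA$ is not a $K$-support.
  If $K \subseteq \bR$, then neither $\supp\cA$ nor its complement is $K$-stochastic.
\end{theorem}

The case $K=\bQ$ answers the question of Salomaa and Soittola.
The general picture is as follows.

\begin{theorem} \label{t:fields}
  Let $K$ and $K'$ be fields.
  \begin{enumerate}
  \item \label{fields:supp} Every $K$-support is a $K'$-support if and only if
    \begin{itemize}
    \item $K$ is algebraic over a finite field, or
    \item $\chr K = \chr K'$ and $\td(K) \le \td(K')$.
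    \end{itemize}
  \item \label{fields:stoch} Suppose $\chr K=0$ and $K' \subseteq \bR$.
    Every $K$-support is $K'$-stochastic if and only if $\td(K) \le \td(K')$.
  \end{enumerate}
\end{theorem}

For instance, the supports over $\bQ$, $\bQ(t_1)$, $\bQ(t_1,t_2)$, $\ldots$ form a strictly increasing chain, whereas $\bR$ and $\bC$ have the same supports.

To distinguish the classes we need an invariant of a language that does not refer to an automaton.
Two words $w$,~$w'$ are \defit{syntactically equivalent} for $L \subseteq \Sigma^*$ if
\[
  pwq \in L \iff pw'q \in L \qquad \text{for all } p,q \in \Sigma^*.
\]
The quotient of $\Sigma^*$ by this congruence is the \defit{syntactic monoid} of $L$.
A \defit{subgroup} of a monoid is a subsemigroup that is a group; its identity may be any idempotent.
The next theorem is the core of the paper.

\begin{theorem} \label{t:syntactic}
  Let $\cA$ be a $K$-automaton with $d$ states.
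  Every subgroup of the syntactic monoid of $\supp \cA$ embeds in $\GL_n(K)$ for some $n \le 4^{d^2}$.
\end{theorem}

\begin{definition}
  Let $G$ be a group and $\varphi\colon \Sigma^* \to G$ a surjective monoid homomorphism.
  The \defit{word problem} of $\varphi$ is $\WP(\varphi) \coloneqq \varphi^{-1}(1)$.
  Its complement in $\Sigma^*$ is $\coWP(\varphi)$.
\end{definition}

Such a $\varphi$ exists whenever $G$ is finitely generated.
If $\varphi(w) \ne \varphi(w')$, there is a word $q$ with $\varphi(wq)=1 \ne \varphi(w'q)$.
It follows that $G$ is the syntactic monoid of both $\WP(\varphi)$ and $\coWP(\varphi)$, with quotient map $\varphi$.

\begin{theorem} \label{t:threshold}
  Let $K \subseteq \bR$, and let $\varphi\colon \Sigma^* \to G$ be a homomorphism onto a group.
  If $\WP(\varphi)$ or $\coWP(\varphi)$ is $K$-stochastic, then $G$ has a normal torsion subgroup $G_0$ such that $G/G_0$ is $K$-linear.
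  In particular, every torsion-free subgroup of $G$ is $K$-linear.
\end{theorem}

We apply these theorems to groups that remember their field.
Let $F$ be a field, let $\Gamma \le F^\times$ be a finitely generated subgroup, and let $R \subseteq F$ be the subring generated by $\Gamma$.
Set
\[
  \Aff(\Gamma) \coloneqq \left\{\, \begin{pmatrix} \gamma & 0 \\ x & 1 \end{pmatrix} : \gamma \in \Gamma,\ x \in R \,\right\} \le \GL_2(F).
\]
Writing $D(\gamma)=\diag(\gamma,1)$ and $T(x)=\begin{psmallmatrix} 1 & 0 \\ x & 1\end{psmallmatrix}$, we have
\begin{equation} \label{eq:conj}
  D(\gamma)^{-1} T(x) D(\gamma) = T(\gamma x).
\end{equation}
Since $\Gamma$ generates $R$ additively, the group $\Aff(\Gamma)$ is generated by $D(\Gamma)$ and $T(1)$, and hence is finitely generated.
It is torsion-free if $\chr F=0$ and $\Gamma$ is torsion-free.

\begin{proposition} \label{p:affine}
  Suppose that $\Gamma$ is infinite and that $\Aff(\Gamma)$ is $K$-linear.
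  Then $\chr K=\chr F$.
  If $\Gamma$ contains $s$ elements that are algebraically independent over the prime field, then $\td(K) \ge s$.
\end{proposition}

The inclusions in Theorem~\ref{t:fields} rest on two routine closure properties.

\begin{lemma} \label{l:closure}
  Let $K$ be a field.
  \begin{enumerate}
  \item \label{closure:union} A finite union of $K$-supports is a $K$-support.
  \item \label{closure:finite} If $K'/K$ is a finite extension, then every $K'$-support is a $K$-support.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{closure:union}
  The weights of two automata $\cA$ and $\cA'$ lie in a finitely generated subfield $K_0$.
  Such a field is not algebraically closed, so it has an irreducible polynomial of degree at least $2$.
  The homogenization $h$ of this polynomial has no zero in $K_0^2$ other than $(0,0)$.
  The function $w \mapsto h(\cA(w),\cA'(w))$ is the output of a $K_0$-automaton with support $\supp\cA \cup \supp\cA'$.

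  \ref{closure:finite}
  Fix a $K$-basis $b_1,\ldots,b_m$ of $K'$, and write the output of a $K'$-automaton $\cA$ as $\sum_i f_i(w) b_i$ with $f_i(w) \in K$.
  Regarding the state space of $\cA$ as a vector space over $K$ shows that each $f_i$ is the output of a $K$-automaton.
  Now apply \ref{closure:union}.
\end{proof}

\begin{corollary} \label{c:groups}
  Let $\varphi\colon \Sigma^* \to G$ be a homomorphism onto a group, and let $K$ be a field.
  Then $\coWP(\varphi)$ is a $K$-support if and only if $G$ is $K$-linear.
  If $K \subseteq \bR$ and $G$ is torsion-free, this is also equivalent to $\coWP(\varphi)$ being $K$-stochastic.
\end{corollary}

\begin{proof}
  If $G \le \GL_n(K)$, then each entry of $\varphi(w)-I$ is the output of a $K$-automaton.
  The union of the supports of these automata is $\coWP(\varphi)$, so Lemma~\ref{l:closure} applies.
  The converse implications are Theorems~\ref{t:syntactic} and~\ref{t:threshold}.
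\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
  The matrix $\mu(ab)=\begin{psmallmatrix} -1 & 0 \\ 1 & 1 \end{psmallmatrix}$ has order $2$.
  Hence $\mu(a)^{-1}=\mu(bab)$ and $\mu(b)^{-1}=\mu(aba)$, and $G \coloneqq \mu(\{a,b\}^*)$ is a group.
  Each $\mu(w)$ has the form $\begin{psmallmatrix} \gamma & 0 \\ x & 1 \end{psmallmatrix}$ with $\gamma=\pm t^k$ for some $k \in \bZ$ and with $x \in \bZ[t,t^{-1}]$, and then
  \[
    \cA(w) = 3(\gamma - 1 + 3x).
  \]
  As $t$ is transcendental, $\bZ[t,t^{-1}]$ is a ring of Laurent polynomials.
  If $\cA(w)=0$, reduction modulo $3$ gives $\gamma=1$, and so $x=0$.
  Thus $\cA(w)=0$ if and only if $\mu(w)=I$, that is, $\supp\cA=\coWP(\mu)$.

  The group $G$ contains $\mu(a)=D(t)$ and $\mu(abba)=T(t-1)$.
  By \eqref{eq:conj}, the subgroup they generate is conjugate under $D(t-1)$ to $\Aff(\langle t \rangle)$.
  It is torsion-free, and by Proposition~\ref{p:affine} it is not $K$-linear, because $\td(K)=0$.
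  The claims now follow from Theorems~\ref{t:syntactic} and~\ref{t:threshold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fields}]
  \ref{fields:supp}
  We begin with sufficiency.
  The weights of a $K$-automaton $\cA$ generate a finitely generated field $K_0$.
  If $K$ is algebraic over a finite field, then $K_0$ is finite.
  In this case $\supp\cA$ is regular, and therefore a support over every field.
  In the second case, $K_0$ is a finite extension of a rational function field $K_1$ over the prime field, in at most $\td(K)$ variables.
  By Lemma~\ref{l:closure}, $\supp\cA$ is a $K_1$-support, and $K_1$ embeds in $K'$.

  Conversely, suppose that every $K$-support is a $K'$-support and that $K$ is not algebraic over a finite field.
  By Corollary~\ref{c:groups}, every finitely generated $K$-linear group is $K'$-linear.
  The group $K^\times$ has an element $\gamma$ of infinite order, and Proposition~\ref{p:affine} for $\Gamma=\langle\gamma\rangle$ gives $\chr K=\chr K'$.
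  If $t_1,\ldots,t_s \in K$ are algebraically independent and $s \ge 1$, the same proposition for $\Gamma=\langle t_1,\ldots,t_s \rangle$ gives $\td(K') \ge s$.

  \ref{fields:stoch}
  Sufficiency follows from \ref{fields:supp}.
  For necessity, note that the groups $\Aff(\langle t_1,\ldots,t_s\rangle)$ are now torsion-free.
  So Corollary~\ref{c:groups} again makes them $K'$-linear, and $\td(K') \ge s$.
\end{proof}

\begin{remark} \label{r:countable}
  \begin{enumerate}
  \item The size of the example in Theorem~\ref{t:example} is optimal.
    With one state, the support is empty or of the form $\Sigma_0^*$ with $\Sigma_0 \subseteq \Sigma$.
    With one letter, it is regular \cite{lech53}.
  \item By the last proof, every $\bR$-support is a support over some $\bQ(t_1,\ldots,t_s)$.
    Hence there are only countably many over each alphabet.
  \item By \cite{yakaryilmaz-say10}, a nondeterministic quantum finite automaton recognizes the language of Theorem~\ref{t:example}.
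    Its amplitudes cannot all be algebraic, since its acceptance probability would then be the output of an automaton with algebraic weights.
    For nondeterministic quantum polynomial time, in contrast, transcendental amplitudes add no power \cite{yamakami-yao99}.
  \end{enumerate}
\end{remark}

\section{Affine groups} \label{sec:affine}

In this section we prove Proposition~\ref{p:affine}.
Restrictions of this kind on representations of solvable groups are classical (see \cite{wehrfritz73}), and we include a proof to have the exact statement available.
It uses the following result.

\begin{theorem}[Lie--Kolchin--Mal'cev {\cite[Chapter 3]{wehrfritz73}}] \label{t:malcev}
  If $K$ is algebraically closed, every solvable subgroup of $\GL_n(K)$ has a normal subgroup of finite index that is conjugate to a group of upper triangular matrices.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:affine}]
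  We may take $K$ to be algebraically closed, as this changes neither $\chr K$ nor $\td(K)$.
  The group $\Aff(\Gamma)$ is solvable.
  By Theorem~\ref{t:malcev}, there are an embedding $\iota\colon \Aff(\Gamma) \to \GL_n(K)$ and a normal subgroup $H$ of finite index $m$ such that $\iota(H)$ is upper triangular.
  Let $\Gamma' \coloneqq \{\, \gamma^m : \gamma \in \Gamma \,\}$, and let $R' \subseteq R$ be the subring generated by $\Gamma'$.
  Then $D(\Gamma') \subseteq H$.
  It suffices to embed the ring $R'$ in $K$, because $m$-th powers of algebraically independent elements are algebraically independent.

  For $k \in [1,n]$, let $J_k$ be the set of all $x \in R$ such that the $(i,j)$-entry of $\iota(T(x))-I$ is zero whenever $j-i<k$.
  These are additive groups, with $J_1 \supseteq \cdots \supseteq J_n=0$.
  By \eqref{eq:conj} they are stable under multiplication by $\Gamma'$, so they are $R'$-modules.

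  We first check that $J_1 \ne 0$.
  Since $R$ is infinite, there is a nonzero $x \in R$ with $T(x) \in H$.
  Since $\Gamma$ is infinite and finitely generated, there is $\gamma \in \Gamma'$ with $\gamma \ne 1$.
  By \eqref{eq:conj}, the element $T((\gamma-1)x)$ is a commutator of two elements of $H$.
  Its image is therefore upper triangular with ones on the diagonal, and $0 \ne (\gamma-1)x \in J_1$.

  For $k \in [1,n-1]$ and $i \in [1,n-k]$, let $e_{k,i}\colon J_k \to K$ send $x$ to the $(i,i+k)$-entry of $\iota(T(x))$.
  These maps are additive, and $J_{k+1}=\bigcap_i \ker e_{k,i}$.
  If $\gamma \in \Gamma'$ and $\iota(D(\gamma))$ has diagonal $(\delta_1,\ldots,\delta_n)$, then \eqref{eq:conj} gives
  \[
    e_{k,i}(\gamma x) = \delta_i^{-1}\delta_{i+k}\, e_{k,i}(x) \qquad (x \in J_k).
  \]
  Every $y \in R'$ is an integer combination of elements of $\Gamma'$.
  So there is a scalar $\chi_{k,i}(y)$ with $e_{k,i}(yx)=\chi_{k,i}(y)e_{k,i}(x)$ for all $x \in J_k$.
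  If $e_{k,i} \ne 0$, this scalar is unique, and $\chi_{k,i}\colon R' \to K$ is a ring homomorphism.

  Suppose that none of these homomorphisms is injective.
  Choose a nonzero element in the kernel of each, and let $y$ be their product.
  Then $y \ne 0$, and $yJ_k \subseteq J_{k+1}$ for all $k<n$.
  Hence $y^{n-1}J_1=0$, which is impossible in the domain $R$.
\end{proof}

\section{Invertible matrices} \label{sec:invertible}

Throughout this section, let $r \ge 1$, let $\cT \subseteq \GL_r(K)$ be a subsemigroup, and let $\psi\colon \cT \to G$ be a homomorphism onto a group.
This alone says little about $G$, since $\cT$ could be a free semigroup.
We show that the quotient of $G$ that is visible through linear spans is $K$-linear.
For $g \in G$, set
\[
  \cT_g \coloneqq \psi^{-1}(g), \qquad V_g \coloneqq \lspan \cT_g \subseteq M_r(K),
\]
and let
\[
  G_0 \coloneqq \{\, g \in G : V_g=V_1 \,\}.
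\]

\begin{example}
  Let $\cT=\{\, \diag(2^i,2^j) : i,j \ge 0 \,\} \subseteq \GL_2(\bQ)$.
  This is the transition monoid of an automaton with output $2^i-2^j$ on words with $i$ letters $a$ and $j$ letters $b$.
  The syntactic monoid of its support is $\bZ$, and $\psi$ sends $\diag(2^i,2^j)$ to $i-j$.
  The monoid $\cT$ has no nontrivial subgroup.
  However, it permutes the distinct lines $V_g=\bQ\diag(2^g,1)$, for $g \in \bZ$, and this action recovers the group.
\end{example}

\subsection{Spans of the fibers}

The spaces $V_g$ behave like the irreducible components in the group case of \cite[Section IV]{bell-smertnig23}.

\begin{lemma} \label{l:spans}
  \begin{enumerate}
  \item \label{spans:cosets} If $X \in \cT_g$, then $V_1X=V_g=XV_1$.
  \item \label{spans:algebra} The space $V_1$ is a subalgebra of $M_r(K)$ containing $I$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{spans:cosets}
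  For $h \in G$ we have $\cT_hX \subseteq \cT_{hg}$, and hence $V_hX \subseteq V_{hg}$.
  Since $X$ is invertible, $\dim V_h \le \dim V_{hg}$.
  As $g$ and $h$ range over a group, all the spaces have the same dimension.
  Thus the inclusions $V_1X \subseteq V_g$ and $XV_1 \subseteq V_g$ are equalities.

  \ref{spans:algebra}
  The set $\cT_1$ is a semigroup, so its span is closed under products.
  For $X \in \cT_1$ we have $X \in V_1=V_1X$, and therefore $I \in V_1$.
\end{proof}

\subsection{A linear quotient}

The next lemma is a case of Chevalley's construction of quotients of linear algebraic groups \cite[\S 11]{humphreys75}, which is also used in \cite{bell-smertnig23}.
We spell it out, because it is essential here that the field is not enlarged.

\begin{lemma} \label{l:chevalley}
  Let $V \subseteq M_r(K)$ be a subalgebra containing $I$, and let $N \coloneqq \{\, X \in \GL_r(K) : VX=XV \,\}$.
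  There is a homomorphism $\theta\colon N \to \GL_n(K)$, with $n \le 4^{r^2}$, whose kernel is $V^\times \coloneqq V \cap \GL_r(K)$.
\end{lemma}

\begin{proof}
  By the Cayley--Hamilton theorem, $V^\times$ is closed under inverses.
  It is a normal subgroup of the group $N$.
  Let $m=\dim V$.
  Right multiplication induces an action of $N$ on $\bigwedge^m M_r(K)$.
  An $m$-dimensional subspace $W \subseteq M_r(K)$ is determined by the line $[W] \coloneqq \bigwedge^m W$, and $X \in N$ maps $[W]$ to $[WX]$.
  Consider the $N$-invariant space
  \[
    E \coloneqq \sum_{X \in N} [VX].
  \]
  For $X \in N$ and $Y \in V^\times$ we have $VXY=XVY=XV=VX$.
  So $V^\times$ acts on each line $[VX]$ by a character $V^\times \to K^\times$.
  Eigenspaces of distinct characters are linearly independent.
  Hence $E=E_1 \oplus \cdots \oplus E_k$, where the $E_i$ are the nonzero simultaneous eigenspaces of $V^\times$ in $E$.
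  The group $N$ permutes the $E_i$, because it normalizes $V^\times$.

  Let $B$ be the algebra of endomorphisms of $E$ that map each $E_i$ into itself.
  Then $N$ acts on $B$ by conjugation, and we let $\theta$ be this representation.
  Its dimension is at most $\binom{r^2}{m}^2 \le 4^{r^2}$.
  An element $X$ lies in $\ker\theta$ if and only if its action on $E$ commutes with $B$, which means that it acts by a scalar on each $E_i$.
  The elements of $V^\times$ do so.
  Conversely, such an $X$ fixes the line $[V]$, which lies in one of the $E_i$.
  Then $VX=V$, and $I \in V$ gives $X \in V^\times$.
\end{proof}

\begin{proposition} \label{p:quotient}
  The set $G_0$ is a normal subgroup of $G$, and $G/G_0$ embeds in $\GL_n(K)$ for some $n \le 4^{r^2}$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:spans} we can apply Lemma~\ref{l:chevalley} to $V=V_1$, and $\cT \subseteq N$.
  For $X \in \cT_g$ and $Y \in \cT_h$,
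  \begin{align*}
    \theta(X)=\theta(Y) &\iff XY^{-1} \in V^\times \\
    &\iff VX=VY \iff V_g=V_h.
  \end{align*}
  In particular, $\theta$ is constant on each fiber of $\psi$.
  It therefore induces a homomorphism $G \to \GL_n(K)$, and taking $h=1$ shows that the kernel is $G_0$.
\end{proof}

\subsection{Sign conditions}

Now let $K \subseteq \bR$.
A linear form can be positive on one set and negative on another although the two sets have the same span.
The following lemma limits this behavior for the fibers of $\psi$.

\begin{lemma} \label{l:cones}
  Let $\lambda\colon M_r(K) \to K$ be a linear form with $\lambda \ge 0$ on $\cT_1$ and $\lambda \le 0$ on $\cT_h$ for every $h \ne 1$.
  If $g \in G_0$ has infinite order, then $\lambda$ vanishes on $\cT_1 \cup \cT_g$.
\end{lemma}

\begin{proof}
  Let $C_h$ be the set of linear combinations of elements of $\cT_h$ with nonnegative coefficients in $K$.
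  Then $C_hC_{h'} \subseteq C_{hh'}$.
  Moreover, $\lambda \ge 0$ on $C_1$, and $\lambda \le 0$ on $C_h$ for $h \ne 1$.

  Put $V \coloneqq V_1=V_g$.
  Choose one basis $X_1,\ldots,X_m \in \cT_1$ and another basis $Y_1,\ldots,Y_m \in \cT_g$ of $V$.
  Let $X=\sum_i X_i$ and $Y=\sum_i Y_i$.
  For a sufficiently small rational $\varepsilon>0$, the coordinates of $X+\varepsilon Y$ in the first basis and those of $Y+\varepsilon X$ in the second basis are positive.
  Thus
  \[
    X+\varepsilon Y \in C_1 \qquad\text{and}\qquad Y+\varepsilon X \in C_g.
  \]
  Fix an integer $n>\varepsilon^{-2}$.
  For $i \in [1,n]$, the matrix $X^{i-1}(Y+\varepsilon X)X^{n-i}$ lies in $C_g$, and so
  \begin{equation} \label{eq:one-factor}
    \lambda(X^{i-1}YX^{n-i}) \le -\varepsilon\lambda(X^n).
  \end{equation}

  Now expand $(X+\varepsilon Y)^n \in C_1$.
  A term with $k \ge 2$ factors $Y$ lies in $C_{g^k}$.
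  Since $g^k \ne 1$, the form $\lambda$ is nonpositive on it.
  Dropping these terms and using \eqref{eq:one-factor}, we obtain
  \begin{align*}
    0 &\le \lambda\big((X+\varepsilon Y)^n\big) \\
      &\le \lambda(X^n) + \varepsilon \sum_{i=1}^n \lambda(X^{i-1}YX^{n-i}) \\
      &\le (1-n\varepsilon^2)\,\lambda(X^n).
  \end{align*}
  Hence $\lambda(X^n) \le 0$.
  But $X^n$ is the sum of all products $X_{i_1}\cdots X_{i_n}$, and $\lambda$ is nonnegative on each of them.
  So $\lambda$ vanishes on all these products, and in particular on $X_1^{n-1}V$.
  By Lemma~\ref{l:spans} this space is $V$, which contains $\cT_1 \cup \cT_g$.
\end{proof}

\begin{remark}
  The lemma fails for elements of finite order, as $\cT=G=\{\pm 1\} \subseteq \GL_1(\bQ)$ and $\lambda(x)=x$ show.
  This is the source of the torsion subgroup in Theorem~\ref{t:threshold}.
  We leave open whether $G$ itself must be $K$-linear in that theorem.
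\end{remark}

\section{Non-invertible matrices} \label{sec:semigroup}

The transition matrices of an automaton need not be invertible, even if the syntactic monoid of its support is a group.
To reach the setting of Section~\ref{sec:invertible}, we use a matrix $Z$ with $\im Z \cap \ker Z=0$.
Such matrices are called \defit{completely pseudo-regular} in \cite{bell-smertnig23} and are a standard tool for matrix semigroups \cite{okninski98}.
The computation of the linear hull has to go through all ranks.
For us the least rank is enough, since the words of least rank already represent every element of the group.

\begin{lemma} \label{l:reduction}
  Let $\cA=(u,\mu,v)$ be a $K$-automaton with $d$ states, let $\Omega \subseteq K$, and let $L=\{\, w : \cA(w) \in \Omega \,\}$.
  Let $\eta$ be the quotient map onto the syntactic monoid of $L$, and let $G$ be a nontrivial subgroup of this monoid.
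  Then there are a subsemigroup $S \subseteq \Sigma^*$, an integer $r \in [1,d]$, and a homomorphism $\rho\colon S \to \GL_r(K)$ such that the following hold.
  \begin{enumerate}
  \item \label{red:psi} There is a surjective homomorphism $\psi\colon \rho(S) \to G$ with $\psi(\rho(w))=\eta(w)$ for all $w \in S$.
  \item \label{red:forms} For all $p$,~$q \in \Sigma^*$, there is a linear form $\lambda_{p,q}$ on $M_r(K)$ with $\lambda_{p,q}(\rho(w))=\cA(pwq)$ for all $w \in S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\cA(pwq)=u\mu(p)\mu(w)\mu(q)v$, we have
  \begin{equation} \label{eq:factor}
    \mu(w)=\mu(w') \implies \eta(w)=\eta(w').
  \end{equation}
  Let $1$ denote the identity of $G$, and let $P \coloneqq \eta^{-1}(G)$.
  This is a subsemigroup of $\Sigma^*$.
  Choose $z \in P$ such that the rank $r$ of $\mu(z)$ is minimal.
  Appending a word that represents $\eta(z)^{-1}$ does not increase the rank, so we may assume $\eta(z)=1$.
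  Let $Z \coloneqq \mu(z)$ and $S \coloneqq zPz$.
  Then $S$ is a subsemigroup of $P$ with $\eta(S)=G$.
  If $r=0$, then $\mu$ is constant on $S$, and \eqref{eq:factor} makes $G$ trivial.
  So $r \ge 1$.

  By minimality, $Z^2$ has rank $r$, and therefore
  \[
    K^{1 \times d} = \im Z \oplus \ker Z.
  \]
  For $w \in S$ we have $\im\mu(w) \subseteq \im Z$ and $\ker\mu(w) \supseteq \ker Z$.
  Again by minimality, both inclusions are equalities.
  Thus $\mu(w)$ restricts to an automorphism of $\im Z$.
  Let $\rho(w)$ be its matrix in a fixed basis of $\im Z$.
  Then $\rho$ is a homomorphism.

  Extending endomorphisms of $\im Z$ by zero on $\ker Z$ defines a linear map $j\colon M_r(K) \to M_d(K)$, and $j(\rho(w))=\mu(w)$ for $w \in S$.
  So $\rho(w)$ determines $\mu(w)$, and by \eqref{eq:factor} it determines $\eta(w)$.
  This proves \ref{red:psi}.
  For \ref{red:forms}, set $\lambda_{p,q}(X) \coloneqq u\mu(p)j(X)\mu(q)v$.
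\end{proof}

In the next two proofs we may assume that $G$ is nontrivial.
We apply Lemma~\ref{l:reduction} and use the notation of Section~\ref{sec:invertible} for $\cT=\rho(S)$.

\begin{proof}[Proof of Theorem~\ref{t:syntactic}]
  Let $G$ be the given subgroup, and take $\Omega=K \setminus \{0\}$.
  By Proposition~\ref{p:quotient}, it suffices to show that $G_0$ is trivial.

  Let $w \in S$ and $g=\eta(w)$.
  Each element of $\cT_g$ has the form $\rho(w')$ for a word $w' \in S$ that is syntactically equivalent to $w$.
  So if $\lambda_{p,q}$ vanishes at $\rho(w)$, it vanishes on all of $\cT_g$.
  For all $p$,~$q \in \Sigma^*$ we conclude that
  \[
    pwq \notin \supp\cA \iff \lambda_{p,q}(V_g)=0.
  \]
  Hence the space $V_g$ determines the syntactic class $g$ of $w$.
  In particular, $V_g=V_1$ implies $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
  Let $\cA$ be positive exactly on $\WP(\varphi)$ or exactly on $\coWP(\varphi)$.
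  Take for $\Omega$ the set of positive elements of $K$, so that $\eta=\varphi$.
  Let $\lambda$ be the form $\lambda_{p,q}$ for empty words $p$ and $q$.

  In the first case, $\lambda>0$ on $\cT_1$ and $\lambda \le 0$ on all other fibers.
  In the second case, $-\lambda \ge 0$ on $\cT_1$ and $-\lambda<0$ on all other fibers.
  If some $g \in G_0$ had infinite order, Lemma~\ref{l:cones} would show that $\lambda$ vanishes on $\cT_1 \cup \cT_g$, contradicting the strict inequality in either case.
  So $G_0$ is a torsion group, and $G/G_0$ is $K$-linear by Proposition~\ref{p:quotient}.
  A torsion-free subgroup of $G$ meets $G_0$ trivially and therefore embeds in $G/G_0$.
\end{proof}

\section{Disjoint supports} \label{sec:separation}

Restivo and Reutenauer proved that a language is regular if both it and its complement are $K$-supports \cite{restivo-reutenauer84}.
Whether any two disjoint $K$-supports can be separated by a regular language is left open in \cite{berstel-reutenauer11}.
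This follows quickly from the linear hull itself.
We have not found the deduction in the literature, so we record it.

The closed sets of the \defit{linear Zariski topology} on $K^{1 \times d}$ are the finite unions of subspaces.
Linear maps are continuous in this topology.
The topology is noetherian, so a closed set has finitely many irreducible components \cite[Section 3]{bell-smertnig21}.
The \defit{linear hull} of $(u,\mu,v)$ is the closure of $u\mu(\Sigma^*)$.
Over a number field, bases of its components can be computed \cite[Section II]{bell-smertnig23}.

\begin{proposition} \label{p:separation}
  Let $\cA$ and $\cA'$ be $K$-automata over $\Sigma$ with disjoint supports.
  There is a regular language that contains $\supp\cA$ and is disjoint from $\supp\cA'$.
  If $K$ is a number field, such a language is computable.
\end{proposition}

\begin{proof}
  Write $\cA=(u,\mu,v)$ and $\cA'=(u',\mu',v')$.
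  On input $w$, their direct sum reaches the vector $x_w=(u\mu(w),u'\mu'(w))$.
  Let $W_1,\ldots,W_k$ be the irreducible components of its linear hull, and set
  \[
    H=\{\, (x,x') : xv=0 \,\}, \quad H'=\{\, (x,x') : x'v'=0 \,\}.
  \]
  By disjointness, the closed set $H \cup H'$ contains every $x_w$.
  It thus contains the linear hull, and each $W_i$ lies in $H$ or in $H'$.

  Each letter acts continuously and preserves the set of all $x_w$.
  It therefore maps each $W_i$ into some $W_j$.
  As in \cite{bell-smertnig21,bell-smertnig23}, choosing one such $j$ for each $i$ and each letter gives a deterministic transition function on $[1,k]$.
  Start in a component containing $(u,u')$.
  If $w$ leads to state $i$, then $x_w \in W_i$.
  Declare $i$ to be accepting if $W_i \not\subseteq H$.

  If $\cA(w) \ne 0$, then $x_w \notin H$, so $w$ is accepted.
  If $w$ is accepted, then $x_w \in H'$, so $\cA'(w)=0$.
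  Given bases of the $W_i$, the construction needs only linear algebra.
\end{proof}

\end{document}
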